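\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\def\R{\mathbb{R}}
\def\vol{\mathrm{vol}}
\def\diam{\mathrm{diam}}
\def\cB{\mathcal{B}}
\allowdisplaybreaks

\title{\bf Huber ends below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wang proved that a conformal metric of infinite volume on a punctured $n$-ball, with scalar curvature in $L^{n/2}$, has volume density one at infinity and blows down to $\R^n$. We show that the critical exponent is not needed. For $n\geq4$, the condition $R\in L^p$ implies these conclusions exactly when $\frac{n-1}{2}<p\leq\frac n2$. For $n=3$ it does so when $\frac65\leq p\leq\frac32$. At the critical exponent we also find the optimal regularity of the conformal factor. It follows that $R\in L^{n/2}$ forces the whole curvature tensor into $L^{n/2}$ in every dimension, and that a Gauss-Bonnet-Chern formula holds in every even dimension.

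\medskip
\noindent{\bf MSC Classification}\hspace{1ex} 53C21, 53C18, 58J05.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Huber \cite{Hub}, a complete surface with $\int K^-<\infty$ has the conformal type of a closed surface with finitely many punctures. Flat cylinders rule out a literal analogue in dimension $n\geq3$, and much of the literature therefore treats complete conformal metrics on a domain of a closed manifold; see \cite{CQY,CH,MQ}, and \cite{LM} for the construction of a background metric in dimension four. Chen and Li \cite{CL} proved that the complement of such a domain is finite whenever $Ric\in L^{n/2}$.

Our subject is the geometry near a puncture. Throughout, $n\geq3$, $g_0$ is a smooth metric on the closed unit ball $\overline B\subset\R^n$, and $g=u^{\frac4{n-2}}g_0$ is a smooth metric on $\overline B\setminus\{0\}$ with scalar curvature $R$. We write $V_n$ for the volume of the Euclidean unit ball and $G$ for the Dirichlet Green function of $-\Delta_{g_0}$ with pole $0$. For conformally Euclidean metrics on $\R^n$ with infinite volume and $R\in L^{n/2}$, Aldana, Carron and Tapie \cite{ACT} showed that the volume growth is Euclidean. The most precise result we know of is the main theorem of \cite{LW}.

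\begin{thm}[Li-Wang]\label{LW}
Suppose $g$ has infinite volume and $\int|R|^{\frac n2}dV_g<\infty$. Then for every $x_0$, as $\rho\to\infty$,
\begin{equation}\label{concl}
\frac{\vol(B^g_\rho(x_0),g)}{V_n\rho^n}\to1,\qquad(\overline B\setminus\{0\},\rho^{-2}g,x_0)\to(\R^n,0),
\end{equation}
the second limit being in the pointed Gromov-Hausdorff sense. Also $G^{-1}u\in W^{2,t}(B_{1/2})$ for all $t<\frac n2$.
\end{thm}

We weaken the hypothesis of this theorem, and under the original hypothesis we sharpen its last conclusion. Call a finite exponent $p$ \emph{admissible} if
$$
p>\frac{n-1}2\ \text{ when }n\geq4,\qquad p\geq\frac65\ \text{ when }n=3.
$$

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{H1}
\lim_{\lambda\to0^+}\lambda^{\frac n2}\,\vol(\{|R|>\lambda\},g)=0
\end{equation}
and that, for some admissible $p$,
\begin{equation}\label{H2}
\int_{\{|R|>1\}}|R|^p\,dV_g<\infty.
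\end{equation}
Then $g$ is complete if and only if its volume is infinite. In that case \eqref{concl} holds, and $G^{-1}u\in W^{2,\frac{2n}{n+2}}(B_{1/2})$.
\end{thm}

By dominated convergence, the hypotheses are satisfied if $R\in L^p$ for an admissible $p\leq\frac n2$. Combined with the examples in Section 6, this determines the exact range of exponents.

\begin{cor}\label{sharp}
Let $n\geq4$ and $p>0$. Either assertion in \eqref{concl} holds for all $g$ with infinite volume and $\int|R|^pdV_g<\infty$ if and only if
$$
\frac{n-1}2<p\leq\frac n2.
$$
\end{cor}

\begin{rem}
The value $0$ in \eqref{H1} cannot be replaced by a small positive number (Example \ref{cone}). For $n=3$, the condition $R\in L^p$ implies \eqref{concl} when $\frac65\leq p\leq\frac32$, and does not when $p<\frac76$ or $p>\frac32$. We do not decide the case $n=3$, $\frac76\leq p<\frac65$.
\end{rem}

Let us explain the difficulty. The arguments in \cite{DLX,LW} rest on $\epsilon$-regularity for potentials that are small in $L^{n/2}$. Condition \eqref{H2} gives no such smallness, since $\int|R|^{n/2}dV_g$ may be arbitrarily large on every dyadic annulus. We use instead the fact that, up to lower order terms, the norms of $\Delta u$ in $L^{\frac{2n}{n+2}}(g_0)$ and of $R$ in $L^{\frac{2n}{n+2}}(g)$ are proportional on every measurable set. Applied to sublevel sets of $u$, this gives a Harnack inequality for volumes. We can then follow the three circles strategy of \cite{LW} to find the blow-down of $u$. The convergence obtained is too weak to control distances, so shortcuts and long thin tentacles have to be excluded separately. Both are one-dimensional objects, which accounts for the exponent $\frac{n-1}2$.

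At the critical exponent, the metrics of Theorem \ref{LW} can be described completely.

\begin{thm}\label{crit}
The following are equivalent:
\begin{itemize}
\item[1)] $g$ has infinite volume and $\int|R|^{\frac n2}dV_g<\infty$;
\item[2)] $\log(G^{-1}u)\in W^{2,\frac n2}(B_{1/2})$;
\item[3)] $g$ has infinite volume and $\int|Riem(g)|^{\frac n2}dV_g<\infty$.
\end{itemize}
\end{thm}

By the Sobolev and Trudinger inequalities, 2) implies the last assertion of Theorem \ref{LW}. The logarithm is necessary, since $G^{-1}u$ itself need not lie in $W^{2,\frac n2}$ \cite[Section 6]{LW}. For $n=4$, the implication from 1) to 3) and formula \eqref{GBC} below were obtained in \cite{LW} by means of $Q$-curvature.

When $n$ is even, let $\mathcal E(g)$ denote the Gauss-Bonnet-Chern integrand, normalized so that its integral over a closed manifold is the Euler characteristic.

\begin{thm}\label{global}
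Let $\Omega$ be a domain of a closed connected manifold $(M_0,g_0)$ of dimension $n\geq3$, and let $g$ be a complete conformal metric on $\Omega$ with $R\in L^{\frac n2}(\Omega,g)$. Then $M_0\setminus\Omega$ is finite if and only if $Ric(g)\in L^{\frac n2}(\Omega,g)$. If it consists of $m$ points and $n$ is even, then $\mathcal E(g)$ is integrable and
\begin{equation}\label{GBC}
\int_\Omega\mathcal E(g)\,dV_g=\chi(M_0)-2m.
\end{equation}
\end{thm}

Here the ``if'' part is the theorem of Chen and Li quoted above; our contribution is its converse and \eqref{GBC}.

Section 2 contains the Harnack inequality, the convergence of distances and a three circles inequality. Theorem \ref{main} is proved in Section 3, and Theorems \ref{crit} and \ref{global} in Sections 4 and 5. Section 6 is devoted to examples.

\section{Preliminaries}
We put
$$
N=\frac{2n}{n-2},\qquad q=\frac{2n}{n+2},\qquad c(n)=\frac{n-2}{4(n-1)}.
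$$
Then $\frac1q+\frac1N=1$ and $\frac1q-\frac2n=\frac1N$. An exponent $p$ is admissible exactly when $p>\frac{n-1}2$ and $p\geq q$. Balls, norms and derivatives are Euclidean unless a metric is indicated, and $|E|$ is Lebesgue measure. If $g=v^{\frac4{n-2}}h$, then
\begin{equation}\label{yam}
-\Delta_hv+c(n)R(h)v=c(n)R(g)v^{\frac{n+2}{n-2}},\qquad dV_g=v^NdV_h.
\end{equation}
After a linear change of coordinates, $g_0=g_{euc}$ at the origin. We denote the image of $\overline B\setminus\{0\}$ by $X$. For $j\in\mathbb Z$ set
$$
\vartheta=64,\qquad r_j=\vartheta^{-j},\qquad A_j=B_{r_j}\setminus B_{r_{j+1}}.
$$
The metrics $h_j=g_{0,ab}(r_jx)dx^a\otimes dx^b$ converge to $g_{euc}$ in $C^\infty_{loc}(\R^n)$ as $j\to\infty$.

\subsection{Regularity}
We begin with a form of Simon's absorption lemma \cite{Sim}.

\begin{lem}\label{absorb}
Given $\kappa\geq0$, there are $\epsilon_*,C>0$ depending only on $n,\kappa$ with the following property. If $s\geq1$, $F\in L^s(B_1)$ and
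$$
\|F\|_{L^s(B_r(x))}\leq\epsilon_*\|F\|_{L^s(B_{4r}(x))}+\Lambda r^{-\kappa}\quad\text{whenever }B_{8r}(x)\subset B_1,
$$
then $\|F\|_{L^s(B_{1/8})}\leq C\Lambda$.
\end{lem}

\begin{proof}
Let $S<\infty$ be the supremum of $r^\kappa\|F\|_{L^s(B_r(x))}$ over these balls. Cover $B_r(x)$ by $C(n)$ balls $B_{r/8}(y)$ with $y\in B_r(x)$. As $B_{4r}(y)\subset B_1$, we get $S\leq C(n)(2^\kappa\epsilon_*S+8^\kappa\Lambda)$.
\end{proof}

Let $D\subset\R^n$ be open and connected, and let $h$ be a smooth metric on $D$ with $\frac12g_{euc}\leq h\leq2g_{euc}$. We say that a smooth function $v>0$ \emph{satisfies $H(\epsilon,K)$} on $D$ if
$$
\|\Delta_hv\|_{L^q(E)}\leq\epsilon\|v\|_{L^N(E)}+K\quad\text{for every measurable }E\Subset D.
$$
Both norms are invariant under the rescaling $v\mapsto r^{\frac{n-2}2}v(x+r\,\cdot)$, $h_{ab}\mapsto h_{ab}(x+r\,\cdot)$.

\begin{lem}\label{harnack}
There is $\epsilon_0=\epsilon_0(n)>0$ such that, if $v$ satisfies $H(\epsilon_0,K)$ on $D$ and $U,U'\Subset D$ are nonempty open sets, then
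$$
\|v\|_{L^N(U)}\leq C(D,U,U')\big(\|v\|_{L^N(U')}+K\big).
$$
\end{lem}

\begin{proof}
For a ball $\cB$ of radius $r$, let $\mu(\cB)$ be the least median of $v$ on $\cB$, so that each of $\{v\geq\mu(\cB)\}$ and $\{v\leq\mu(\cB)\}$ fills at least half of $\cB$. The quantity $m(\cB)=r^{\frac{n-2}2}\mu(\cB)$ is scale invariant, and $m(\cB)\leq C\|v\|_{L^N(\cB)}$. By the Sobolev inequality,
\begin{equation}\label{energy}
\|w\|_{L^N(B_4)}\leq C\|\Delta_hw\|_{L^q(B_4)}\quad\text{for }w\in W^{1,2}_0(B_4).
\end{equation}
The constants in Steps 1--3 depend only on $n$.

\emph{Step 1. If $B_{4r}(x)\Subset D$ and $\cB_1,\cB_2\subset B_r(x)$ have radii at least $r/8$, then $m(\cB_1)\leq C(m(\cB_2)+K)$.}

We may take $x=0$, $r=1$. Let $\tau=\mu(\cB_1)$, and let $w\in W^{1,2}_0(B_4)$ solve $-\Delta_hw=1_{\{v<\tau\}}|\Delta_hv|$. Then $w\geq0$, and the choice $E=B_4\cap\{v<\tau\}$ gives $\|w\|_{L^N}\leq C(\epsilon_0\tau+K)$. By Kato's inequality, $z=\min\{v,\tau\}+w$ is $h$-superharmonic. Since $z\geq\tau$ on half of $\cB_1$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $z\geq c\tau$ on $B_1$. Thus $w\geq c\tau-\mu(\cB_2)$ on half of $\cB_2$, and
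$$
c\tau\leq\mu(\cB_2)+C(\epsilon_0\tau+K).
$$
The claim follows when $\epsilon_0$ is small.

\emph{Step 2. If $B_{4r}(x)\Subset D$, then}
$$
\|v\|_{L^N(B_r(x))}\leq C\big(m(B_r(x))+\epsilon_0\|v\|_{L^N(B_{4r}(x))}+K\big).
$$
Again take $x=0$, $r=1$, and let $w\in W^{1,2}_0(B_4)$ solve $\Delta_hw=\Delta_hv$. Then $v-w$ is positive and $h$-harmonic, so
$$
\sup_{B_1}(v-w)\leq C\inf_{B_1}(v-w)\leq C\big(\mu(B_1)+\|w\|_{L^N}\big).
$$
Now use \eqref{energy}.

\emph{Step 3. If $B_{8r}(x)\Subset D$, then $\|v\|_{L^N(B_r(x))}\leq C(m(B_r(x))+K)$.}

Rescale so that $B_{8r}(x)=B_1$. Consider a ball $B_t(y)$ with $B_{8t}(y)\subset B_1$. Interpolating centers and radii linearly, we join it to $B_{1/8}$ by a chain of at most $C\log\frac1t$ balls in which Step 1 applies to each consecutive pair. Hence
$$
m(B_t(y))+K\leq Ct^{-\kappa}\big(m(B_{1/8})+K\big),
$$
with an exponent $\kappa=\kappa(n)$ that is unaffected by decreasing $\epsilon_0$. Step 2 and Lemma \ref{absorb} give the claim.

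Finally, cover $\overline U$ by finitely many balls as in Step 3, and join each of them to a ball in $U'$ by a finite chain as in Step 1.
\end{proof}

\begin{cor}\label{compact}
Let $D=\R^n$ or $\R^n\setminus\{0\}$, and let $\hat h_k\to g_{euc}$ in $C^\infty_{loc}(D)$. Suppose that for every domain $D'\Subset D$ and every $\epsilon>0$, the function $v_k$ satisfies $H(\epsilon,\epsilon)$ on $D'$ with respect to $\hat h_k$ when $k$ is large. Suppose also that $\|v_k\|_{L^N(U')}=1$ for a fixed open set $U'\Subset D$. Then a subsequence converges strongly in $W^{2,q}_{loc}(D)$, hence in $W^{1,2}_{loc}$ and $L^N_{loc}$, to a nonzero function $\alpha+\beta|x|^{2-n}$ with $\alpha,\beta\geq0$. If $D=\R^n$, then $\beta=0$.
\end{cor}

\begin{proof}
By Lemma \ref{harnack}, $v_k$ is bounded in $L^N_{loc}$, so $\Delta_{\hat h_k}v_k\to0$ in $L^q_{loc}$. By the interior estimate \cite[Theorem 9.11]{GT}, a subsequence converges weakly in $W^{2,q}_{loc}$ and strongly in $L^q_{loc}$ to a harmonic function $v\geq0$. The same estimate for $v_k-v$ gives strong convergence in $W^{2,q}_{loc}$. The form of $v$ follows from the theorems of B\^ocher and Liouville.
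\end{proof}

\subsection{Convergence of Distance Functions}
Let $g=v^{\frac4{n-2}}h$ on an open set $U\subset\R^n$, where $\frac12g_{euc}\leq h\leq2g_{euc}$ and $\|R(h)\|_{L^{n/2}(U)}$ is smaller than a suitable dimensional constant. For Lipschitz $\varphi$ with compact support in $U$,
$$
\int(|\nabla\varphi|_g^2+c(n)R(g)\varphi^2)dV_g=\int(|\nabla(v\varphi)|_h^2+c(n)R(h)(v\varphi)^2)dV_h.
$$
The Euclidean Sobolev inequality therefore gives
\begin{equation}\label{sob}
\|\varphi\|^2_{L^N(g)}\leq C(n)\int(|\nabla\varphi|_g^2+|R(g)|\varphi^2)dV_g.
\end{equation}
The next lemma localizes Topping's diameter argument \cite{Top}; see \cite{Zh,FW} for versions on closed manifolds based on Sobolev or Yamabe constants.

\begin{lem}\label{noncollapse}
Let $p\geq\frac{n-1}2$ and $0<r\leq1$. Suppose $B^g_{2r}(x)$ is relatively compact in the interior of a connected noncompact manifold and \eqref{sob} holds on it. There is $\delta=\delta(n,p)>0$ such that
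$$
\int_{B^g_{2r}(x)}|R(g)|^pdV_g\leq\delta r\quad\text{implies}\quad\vol(B^g_{2r}(x),g)\geq\delta r^n.
$$
\end{lem}

\begin{proof}
Let $0<\eta<\min\{1,V_n\}$ and suppose $\vol(B^g_{2r}(x),g)<\eta r^n$. For $y\in B^g_r(x)$ put $V(t)=\vol(B^g_t(y),g)$. Since $V(r)<\eta r^n$ and $V(t)/t^n\to V_n$ as $t\to0$, there is $t=t_y\leq r$ with $V(t)<\eta t^n$ and $V(t/2)\geq\eta(t/2)^n$. Inserting $\varphi=\min\{1,(2-2d_g(y,\cdot)/t)^+\}$ in \eqref{sob} yields
$$
\eta^{\frac{n-2}n}t^{n-2}\leq C\eta t^{n-2}+C\int_{B^g_t(y)}|R(g)|dV_g.
$$
Fix $\eta=\eta(n)$ so small that the first term on the right can be absorbed. By H\"older's inequality and $V(t)\leq t^n$,
$$
\int_{B^g_t(y)}|R(g)|^pdV_g\geq ct^{n-2p}\geq ct.
$$
By Vitali's lemma there are disjoint balls $B^g_{t_i}(y_i)$ of this kind whose fivefold enlargements cover $B^g_r(x)$. Since $d_g(x,\cdot)$ maps $B^g_r(x)$ onto $[0,r)$, we get $r\leq10\sum t_i\leq\frac{10}c\int_{B^g_{2r}(x)}|R(g)|^pdV_g$. Take $\delta=\min\{\eta,c/20\}$.
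\end{proof}

\begin{pro}\label{distance}
Let $X_j\subset\R^n$ be connected noncompact $n$-manifolds, possibly with boundary, with smooth metrics $g_j$. Let $U$ be a bounded smooth domain whose closure lies in the interior of every $X_j$. Suppose $g_j=w_j^{\frac4{n-2}}\hat h_j$ on $\overline U$, where
$$
\hat h_j\to g_{euc}\text{ in }C^2(\overline U),\qquad w_j\to1\text{ in }L^N(U),\qquad\int_U|R(g_j)|^pdV_{g_j}\to0
$$
for an admissible $p$. Then for each compact $Z\subset U$ there are $\epsilon_j\to0$ such that
\begin{itemize}
\item[1)] every piecewise smooth curve in $Z$ from $x$ to $y$ has $g_j$-length at least $|x-y|-\epsilon_j$;
\item[2)] $d_{g_j}(x,y)\leq|x-y|+\epsilon_j$ whenever the segment $[x,y]$ lies in $Z$.
\end{itemize}
\end{pro}

\begin{proof}
1) Put $f_j=1_{\{w_j<1\}}|\Delta_{\hat h_j}w_j|$. Since $p\geq q$, we have $w_j^{p\frac{n+2}{n-2}}\leq w_j^N$ where $w_j<1$. So by \eqref{yam},
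$$
\int_Uf_j^p\leq C\int_U|R(g_j)|^pdV_{g_j}+C\int_U|R(\hat h_j)|^p\to0.
$$
Solve $-\Delta_{\hat h_j}z_j=f_j$ in $U$ with zero boundary values. Then $z_j$ is continuous and nonnegative, and $z_j\to0$ in $W^{2,p}(U)$. By Kato's inequality, $(1-w_j)^+-z_j$ is $\hat h_j$-subharmonic, so on $Z$ it is at most $C\|(1-w_j)^+\|_{L^2(U)}=o(1)$ \cite[Theorem 8.17]{GT}. Choose $\zeta\in C^\infty_c(U)$ equal to $1$ on $Z$, and set $F_j=|\Delta(\zeta z_j)|$. Then $\|F_j\|_{L^p}\to0$, and uniformly for $a\in Z$,
\begin{equation}\label{pot}
(1-w_j)^+(a)\leq o(1)+C\int_U|a-\xi|^{2-n}F_j(\xi)d\xi.
\end{equation}

Let $\gamma$ be a curve in $Z$ from $x$ to $y\neq x$, and put $\ell=|x-y|$, $\mathbf e=(y-x)/\ell$. For $t\in[0,\ell]$ let $a(t)$ be the first point of $\gamma$ with $(a(t)-x)\cdot\mathbf e=t$. Let $\nu$ be the image of Lebesgue measure on $[0,\ell]$ under $a$. Then $\nu(B_r(\xi))\leq2r$ for every ball. By the area formula, $\int\varphi\,d\nu\leq\int_\gamma\varphi\,ds$ for continuous $\varphi\geq0$.

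We now use the standard proof of trace inequalities for such measures (cf.\ \cite{AH}). Let $p'=\frac p{p-1}$ and $d=2\,\diam\,U$. For $\xi\in U$,
$$
I(\xi):=\int|a-\xi|^{2-n}d\nu(a)\leq C\int_0^d\nu(B_r(\xi))r^{1-n}dr.
$$
By Fubini's theorem, $\int_{\R^n}\nu(B_r(\xi))^{p'}d\xi\leq(2r)^{p'-1}V_nr^n\ell$. Minkowski's inequality now gives
$$
\|I\|_{L^{p'}(U)}\leq C\int_0^dr^{1-\frac{n-1}p}dr,
$$
which is finite because $p>\frac{n-1}2$. By \eqref{pot}, $\int(1-w_j)^+d\nu\to0$ uniformly in $\gamma$. As $w_j^{\frac2{n-2}}\geq1-2(1-w_j)^+$, the $g_j$-length of $\gamma$ is at least $(1-o(1))\int w_j^{\frac2{n-2}}d\nu\geq\ell-o(1)$.

2) Fix $r\in(0,1]$ so small that the closed $3r$-neighborhood $Z'$ of $Z$ lies in $U$. By 1) for $Z'$, we have $E_x:=B^{g_j}_{2r}(x)\subset B_{3r}(x)$ for all $x\in Z$ when $j$ is large. Lemma \ref{noncollapse} then gives $\vol(E_x,g_j)\geq\delta r^n$. The density of $dV_{g_j}$ tends to $1$ in $L^1(U)$, so $|E_x|\geq\delta r^n/2$ for all $x\in Z$ and large $j$.

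The functions $\varphi_j=1_U|w_j^{\frac2{n-2}}-1|$ tend to $0$ in $L^1$. Integrating first in $x'$ when $t\leq\frac12$, and first in $y'$ otherwise, we find
$$
\int_0^1\!\int_{E_x}\!\int_{E_y}\varphi_j((1-t)x'+ty')\,dy'dx'dt\leq2^n|U|\,\|\varphi_j\|_{L^1}.
$$
So there are $x'\in E_x$ and $y'\in E_y$ such that the mean of $\varphi_j$ on $[x',y']\subset Z'$ is at most $C(r)\|\varphi_j\|_{L^1}$. Hence $d_{g_j}(x,y)\leq4r+(1+o(1))(|x-y|+6r)$, uniformly in $x,y$. Since $r$ can be taken arbitrarily small, 2) follows.
\end{proof}

\subsection{Three Circles Theorem}
From here to the end of Section 3, $g$ satisfies \eqref{H1} and \eqref{H2}. Condition \eqref{H2} becomes weaker as $p$ decreases, so we may assume $p<\frac n2$.

\begin{lem}\label{split}
For each $\epsilon>0$ there is $R_\epsilon\in L^q\cap L^p(X,g)$ such that, for $s\in\{q,p\}$ and measurable $E\Subset X$,
$$
\|R\|_{L^s(E,g)}\leq\epsilon\,\vol(E,g)^{\frac1s-\frac2n}+\|R_\epsilon\|_{L^s(E,g)}.
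$$
\end{lem}

\begin{proof}
Given $\eta>0$, choose $\lambda_0>0$ with $\vol(\{|R|>\lambda\},g)\leq\eta\lambda^{-\frac n2}$ for $\lambda\leq\lambda_0$. By \eqref{H2}, $R_\epsilon=R\,1_{\{|R|>\lambda_0\}}$ lies in $L^q\cap L^p$. With $V=\vol(E,g)$,
$$
\int_E|R-R_\epsilon|^sdV_g\leq\int_0^\infty s\lambda^{s-1}\min\{V,\eta\lambda^{-\frac n2}\}d\lambda=\frac n{n-2s}\eta^{\frac{2s}n}V^{1-\frac{2s}n}.
$$
Take $\eta$ small.
\end{proof}

Note that $q\frac{n+2}{n-2}=N$ and $\|R(g_0)u\|_{L^q(E)}\leq C|E|^{\frac2n}\|u\|_{L^N(E)}$. By \eqref{yam} and the case $s=q$ of the lemma, for each $\epsilon>0$ there are $f_\epsilon\in L^q(X)$ and $j_\epsilon\geq0$ such that
\begin{equation}\label{key}
\|\Delta_{g_0}u\|_{L^q(E)}\leq\epsilon\|u\|_{L^N(E)}+\|f_\epsilon\|_{L^q(E)}\quad\text{for }E\Subset B_{r_{j_\epsilon}}\setminus\{0\}.
\end{equation}
For large $j$ define
$$
a_j=\|u\|_{L^N(A_j)},\qquad v_j(x)=a_j^{-1}r_j^{\frac{n-2}2}u(r_jx).
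$$
Then $\|v_j\|_{L^N(A_i)}=a_{j+i}/a_j$. Moreover, if $r_jD'\Subset B_{r_{j_\epsilon}}\setminus\{0\}$, then with respect to $h_j$,
\begin{equation}\label{key2}
v_j\text{ satisfies }H\big(\epsilon,\,a_j^{-1}\|f_\epsilon\|_{L^q(r_jD')}\big)\text{ on }D'.
\end{equation}

\begin{thm}\label{3circle}
There are $j_0$ and a nonnegative sequence $(b_j)\in\ell^q$ such that
$$
a_j\leq\tfrac14(a_{j-1}+a_{j+1})+b_j\quad\text{for all }j\geq j_0.
$$
\end{thm}

\begin{proof}
For each $k$, the sequence $b_j^{k}=k\sum_{|i|\leq k}\|f_{1/k}\|_{L^q(A_{j+i})}$ lies in $\ell^q$. If the theorem fails, then for each $k$ there is $j=j(k)\geq j_{1/k}+2k$ with $a_j>\frac14(a_{j-1}+a_{j+1})+b^k_j$. By \eqref{key2}, $v_{j(k)}$ satisfies $H(\frac1k,\frac1k)$ on the interior of $\bigcup_{|i|\leq k}A_i$. Corollary \ref{compact} gives a limit $v=\alpha+\beta|x|^{2-n}$ with
$$
\|v\|_{L^N(A_0)}=1,\qquad\|v\|_{L^N(A_{-1})}+\|v\|_{L^N(A_1)}\leq4.
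$$
But $\alpha,\beta\geq0$ and $\vartheta^{\frac{n-2}2}\geq8$, so by scaling
$$
\|v\|_{L^N(A_0)}\leq\vartheta^{-\frac{n-2}2}\big(\|\alpha\|_{L^N(A_{-1})}+\|\beta|x|^{2-n}\|_{L^N(A_1)}\big)\leq\tfrac12.
$$
This is a contradiction.
\end{proof}

\section{Asymptotic properties}
Fix $\beta_0>0$ by $\|\beta_0|x|^{2-n}\|_{L^N(A_0)}=1$.

\begin{lem}\label{asy}
If $g$ has infinite volume, then $v_j\to\beta_0|x|^{2-n}$ strongly in $W^{2,q}_{loc}(\R^n\setminus\{0\})$. In particular $a_{j+1}/a_j\to\vartheta^{\frac{n-2}2}$.
\end{lem}

\begin{proof}
By assumption, $S_J=(\sum_{j=j_0}^Ja_j^N)^{1/N}\to\infty$. Theorem \ref{3circle}, Minkowski's inequality and $\ell^q\subset\ell^N$ give
$$
S_J\leq\tfrac12S_J+\tfrac14(a_{j_0-1}+a_{J+1})+C,
$$
that is, $a_{J+1}\geq2S_J-C$. Hence $a_j\to\infty$ and $\liminf a_{j+1}/a_j\geq2$. By \eqref{key2}, Corollary \ref{compact} applies to every subsequence of $(v_j)$. Any limit $v=\alpha+\beta|x|^{2-n}$ satisfies $\|v\|_{L^N(A_{i+1})}\geq2\|v\|_{L^N(A_i)}$ for all $i\in\mathbb Z$. Letting $i\to-\infty$ shows that $\alpha=0$, and then $\beta=\beta_0$.
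\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $g$ is complete and has finite volume. Then $R\in L^p(X,g)$. For every small $r$, completeness provides a ball $B^g_2(x)\Subset B_r\setminus\{0\}$, and Lemma \ref{noncollapse} gives $\vol(B_r\setminus\{0\},g)\geq\delta$. This is impossible as $r\to0$. So completeness implies infinite volume. From now on assume that the volume is infinite.

\emph{Step 1. Rescaling.} Let $\iota(x)=x/|x|^2$ and $\Psi_j=r_j\iota$, which is an involution. Put
$$
\rho_j=(\beta_0a_j)^{\frac2{n-2}},\qquad X_j=\Psi_j(X),\qquad g_j=\rho_j^{-2}\Psi_j^*g.
$$
Then $\rho_{j+1}/\rho_j\to\vartheta$, and $\R^n\setminus X_j$ shrinks to the origin. We have $g_j=w_j^{\frac4{n-2}}\hat h_j$ with
$$
\hat h_j=|y|^4\iota^*h_j,\qquad w_j(y)=\beta_0^{-1}|y|^{2-n}v_j(\iota(y)).
$$
On any annulus $U\Subset\R^n\setminus\{0\}$, $\hat h_j\to g_{euc}$ smoothly, and $w_j\to1$ in $L^N(U)$ by Lemma \ref{asy}. By Lemma \ref{split},
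$$
\|R(g_j)\|_{L^p(U,g_j)}\leq\epsilon\,\vol(U,g_j)^{\frac1p-\frac2n}+\rho_j^{2-\frac np}\|R_\epsilon\|_{L^p(X,g)}.
$$
Since $p<\frac n2$ and $\epsilon$ is arbitrary, the left side tends to $0$. Thus Proposition \ref{distance} applies to every compact $Z\subset\R^n\setminus\{0\}$.

\emph{Step 2. The core is negligible.} Any two points of $\Psi_j(\overline{A_j})=\{1\leq|y|\leq\vartheta\}$ are joined in this annulus by a polygon with a bounded number of edges. So $\diam(\overline{A_j},d_g)\leq C\rho_j$ by Proposition \ref{distance}. Also $\vol(A_j,g)\leq C\rho_j^n$. As $\rho_j$ grows geometrically, summation gives the same bounds for $X\setminus B_{r_j}$. For $\sigma=\vartheta^{-k}$ we have $X_j\cap\overline{B_\sigma}=\Psi_j(X\setminus B_{r_{j-k}})$. Therefore, when $j$ is large,
\begin{equation}\label{core}
\diam(X_j\cap\overline{B_\sigma},d_{g_j})\leq C\sigma,\qquad\vol(X_j\cap\overline{B_\sigma},g_j)\leq C\sigma^n,
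\end{equation}
with $C$ independent of $\sigma$. Together with $w_j\to1$ in $L^N_{loc}$, this gives
\begin{equation}\label{volconv}
\vol(X_j\cap B_t,g_j)\to V_nt^n\quad\text{for every }t>0.
\end{equation}

\emph{Step 3. Distances.} We claim that for every $T>1$,
\begin{equation}\label{distconv}
\sup\big\{\big|d_{g_j}(y,y')-|y-y'|\big|:\ y,y'\in X_j\cap\overline{B_T}\big\}\to0.
\end{equation}
Fix $\sigma=\vartheta^{-k}<1$ and apply Proposition \ref{distance} with $Z=\overline{B_{3T}}\setminus B_\sigma$. The part of $[y,y']$ outside $B_\sigma$ consists of at most two segments, so by \eqref{core},
$$
d_{g_j}(y,y')\leq|y-y'|+2\epsilon_j+C\sigma.
$$
Conversely, consider a curve in $X_j$ from $y$ to $y'$. If it stays in $Z$, its length is at least $|y-y'|-\epsilon_j$. If it leaves $\overline{B_{3T}}$, it crosses $\overline{B_{3T}}\setminus B_T$, and its length is at least $2T-\epsilon_j$. In the remaining case it stays in $\overline{B_{3T}}$ and meets $B_\sigma$. Its arcs before the first and after the last visit to $\overline{B_\sigma}$ then have total length at least $|y|+|y'|-2\sigma-2\epsilon_j$. In all cases the length is at least $|y-y'|-2\sigma-2\epsilon_j$. This proves \eqref{distconv}.

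\emph{Step 4. Proof of \eqref{concl}.} The points $o_j=\Psi_j(x_0)$ tend to $0$. A curve from $o_j$ to a point outside $B_T$ meets $\partial B_T$. So \eqref{distconv} shows that, for $0<\epsilon<t$ and large $j$,
$$
X_j\cap B_{t-\epsilon}\subset B^{g_j}_t(o_j)\subset X_j\cap B_{t+\epsilon}.
$$
In particular, bounded subsets of $(X,g)$ are relatively compact, and $g$ is complete. By \eqref{volconv} and \eqref{distconv}, $(X_j,g_j,o_j)\to(\R^n,0)$ in the pointed Gromov-Hausdorff sense, and $\vol(B^{g_j}_t(o_j),g_j)\to V_nt^n$. By monotonicity, the last convergence is uniform for $t\in[1,2\vartheta]$. Every large $\rho$ equals $t\rho_j$ for some $j$ and some $t\in[1,2\vartheta]$, so \eqref{concl} follows.

\emph{Step 5. Regularity.} Since $G=(c+o(1))|x|^{2-n}$ with $c>0$, the $h_j$-harmonic functions $G_j(x)=r_j^{n-2}G(r_jx)$ converge to $c|x|^{2-n}$ in $C^2_{loc}(\R^n\setminus\{0\})$. Now $(G^{-1}u)(r_jx)=c_jv_j/G_j$, where $c_j=a_jr_j^{\frac{n-2}2}$ satisfies $c_{j+1}/c_j\to1$. Hence
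$$
\|G^{-1}u\|^q_{W^{2,q}(A_j)}\leq Cc_j^qr_j^{n-2q},
$$
which is summable because $2q<n$. A point is removable for Sobolev functions in dimension at least two, so $G^{-1}u$ is of class $W^{2,q}$ across the origin.
\end{proof}

\section{The critical exponent}
In this section $s=\frac n2$, $\Gamma=|x|^{2-n}$ and $\psi=\log(u/\Gamma)$. Until the proof of Theorem \ref{crit}, we assume that $g$ has infinite volume and $R\in L^s(X,g)$. By \eqref{yam}, $-\Delta_{g_0}u=Pu$ with $P\in L^s(X)$. Therefore
\begin{equation}\label{psi}
\Delta_{g_0}\psi+2\langle d\log\Gamma,d\psi\rangle_{g_0}=-|d\psi|_{g_0}^2-F,
\end{equation}
where $F=P+\Gamma^{-1}\Delta_{g_0}\Gamma$. Since $\Gamma^{-1}\Delta_{g_0}\Gamma=O(|x|^{-1})$, we have $F\in L^s(X)$. For a function $\phi$ we use the scale invariant quantities
$$
e_j(\phi)=\|\nabla^2\phi\|_{L^s(A_j)}+r_j^{-1}\|\nabla\phi\|_{L^s(A_j)},
$$
and we write $e_j=e_j(\psi)$. By the Sobolev inequality,
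\begin{equation}\label{quad}
\big\||\nabla\psi|^2\big\|_{L^s(A_j)}\leq Ce_j^2.
\end{equation}

\begin{lem}\label{morrey}
As $t\to0$,
$$
\omega(t):=\sup\Big\{r^{1-n}\int_{B_r(x)}|\nabla\psi|:\ 0<2r\leq|x|\leq t\Big\}\to0.
$$
\end{lem}

\begin{proof}
Testing $-\Delta_{g_0}u=Pu$ with $\zeta^2/u$, where $\zeta$ is a cutoff function, gives
$$
\int\zeta^2|\nabla\log u|^2\leq C\int(|\nabla\zeta|^2+|P|\zeta^2).
$$
So the logarithmic gradients of rescalings of $u$ are bounded in $L^2_{loc}$ away from the puncture. If such rescalings converge in $W^{1,2}_{loc}$ to a smooth positive function, their logarithmic gradients converge in measure, hence in $L^1_{loc}$.

Let $x_k\to0$ and $0<2t_k\leq|x_k|$. It suffices to show that $t_k^{1-n}\int_{B_{t_k}(x_k)}|\nabla\psi|\to0$ along a subsequence. By Lemma \ref{asy}, $\nabla(\psi(r_j\,\cdot))=\nabla\log v_j-\nabla\log\Gamma$ tends to $0$ in $L^1_{loc}(\R^n\setminus\{0\})$. This settles the case $\inf t_k/|x_k|>0$.

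Suppose $t_k/|x_k|\to0$. Normalize the functions $u(x_k+t_k\,\cdot)$ in $L^N(B_1)$. By H\"older's inequality they satisfy $H(\|P\|_{L^s(B_{2|x_k|})},0)$ on balls exhausting $\R^n$. By Corollary \ref{compact}, a subsequence converges to a positive constant, so $t_k^{1-n}\int_{B_{t_k}(x_k)}|\nabla\log u|\to0$. The contribution of $\log\Gamma$ is $O(t_k/|x_k|)$.
\end{proof}

The next lemma is a local maximal regularity estimate; see \cite{CG} for related results on equations with gradient nonlinearities. Its proof uses Hedberg's pointwise interpolation device \cite{Hed}.

\begin{lem}\label{small}
We have $e_j\to0$.
\end{lem}

\begin{proof}
Let $z\neq0$ be so small that $\omega:=\omega(2|z|)\leq1$, and put $\cB=B_{|z|/4}(z)$. We may assume $\omega>0$. Given $B_{8r}(x)\subset\cB$, set $\phi(y)=\psi(x+ry)$, and let $\mathcal M$ be the Hardy-Littlewood maximal function of $1_{B_4}|\nabla^2\phi|$. For $y\in B_2$ and $0<t\leq1$,
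$$
|\nabla\phi(y)|\leq\frac1{|B_t|}\int_{B_t(y)}|\nabla\phi|+Ct\mathcal M(y)\leq C\Big(\frac\omega t+t\mathcal M(y)\Big).
$$
Choosing $t^2=\omega/(\omega+\mathcal M(y))$ gives $|\nabla\phi|^2\leq C\omega(\omega+\mathcal M)$. Hence $|\nabla\phi|+|\nabla\phi|^2\leq C\sqrt\omega\,(1+\mathcal M)$ on $B_2$. Apply the interior $W^{2,s}$ estimate to $\phi$ minus its mean on $B_2$, using \eqref{psi}, the Poincar\'e inequality and the maximal theorem (note $s>1$). After scaling back,
$$
\|\nabla^2\psi\|_{L^s(B_r(x))}\leq C\sqrt\omega\,\|\nabla^2\psi\|_{L^s(B_{4r}(x))}+C\big(\sqrt\omega+\|F\|_{L^s(\cB)}\big).
$$
By Lemma \ref{absorb} with $\kappa=0$, $\|\nabla^2\psi\|_{L^s(B_{|z|/32}(z))}\to0$ as $z\to0$. Covering $A_j$ by a bounded number of such balls gives $\|\nabla^2\psi\|_{L^s(A_j)}\to0$. The gradient term of $e_j$ then tends to $0$ by the Poincar\'e inequality and Lemma \ref{morrey}.
\end{proof}

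\begin{pro}\label{sum}
We have $\sum_je_j^s<\infty$.
\end{pro}

\begin{proof}
Put $d_j=\|F\|_{L^s(A_j)}$, so that $(d_j)\in\ell^s$. We claim that for some $k$ and all large $j$,
\begin{equation}\label{rec}
e_j\leq\sum_{|i|\leq k}\Big(\tfrac14\,8^{-|i|}e_{j+i}+k\,d_{j+i}\Big).
\end{equation}
Otherwise, for each $k$ this fails at some $j(k)\geq2k$. Let $\phi_k=(\psi(r_{j(k)}\,\cdot)-c_k)/e_{j(k)}$, with $c_k$ chosen so that $\phi_k$ has mean zero on $A_0$. Then $e_0(\phi_k)=1$, and $e_i(\phi_k)\leq4\cdot8^{|i|}$ for $|i|\leq k$. By \eqref{psi}, \eqref{quad} and Lemma \ref{small}, for each fixed $i$,
$$
\big\|\Delta_{h_{j(k)}}\phi_k+2\langle d\log\Gamma,d\phi_k\rangle_{h_{j(k)}}\big\|_{L^s(A_i)}\leq\frac1k+C\,64^{|i|}e_{j(k)}\to0.
$$
As in Corollary \ref{compact}, a subsequence converges strongly in $W^{2,s}_{loc}(\R^n\setminus\{0\})$. The limit $\phi$ satisfies
$$
\Delta(\Gamma\phi)=0,\qquad e_0(\phi)=1,\qquad e_i(\phi)\leq4\vartheta^{|i|/2}.
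$$
The Kelvin transform of $\Gamma\phi$ is $\Phi=\phi\circ\iota$, which is thus harmonic on $\R^n\setminus\{0\}$. By the mean value inequality, $|y||\nabla\Phi|\leq C(|y|^{\frac12}+|y|^{-\frac12})$, and by integration $|\Phi|$ obeys a bound of the same form. Since $\frac12<n-2$, the singularity at $0$ is removable. By Liouville's theorem $\Phi$ is constant, which contradicts $e_0(\phi)=1$.

So \eqref{rec} holds, say for $j\geq j_1$. Let $S_J=(\sum_{j=j_1}^Je_j^s)^{1/s}$. Since $\sum_i8^{-|i|}<2$, Minkowski's inequality gives $S_J\leq\frac12(S_J+k\sup_je_j)+C$. By Lemma \ref{small}, $S_J$ is bounded.
\end{proof}

We also need a pointwise bound. Let $h$ be a metric with
\begin{equation}\label{hbound}
|h-g_{euc}|+|x||\nabla h|+|x|^2|\nabla^2h|\leq C|x|,
\end{equation}
let $\phi$ be any smooth function, and put $\tilde g=(\Gamma e^\phi)^{\frac4{n-2}}h=e^{2f}h$. By the conformal transformation law,
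$$
e^{2f}|Riem(\tilde g)|_{\tilde g}\leq|Riem(h)|_h+C\big|\mathrm{Hess}_hf-df\otimes df+\tfrac12|df|_h^2\,h\big|_h.
$$
Here $f=-2\log|x|+\frac2{n-2}\phi$, and the last tensor vanishes when $h=g_{euc}$ and $\phi=0$. Therefore, for small $|x|$,
\begin{equation}\label{riem}
|Riem(\tilde g)|^sdV_{\tilde g}\leq C\big(|x|^{-1}+|\nabla^2\phi|+|x|^{-1}|\nabla\phi|+|\nabla\phi|^2\big)^sdx.
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
Consider the condition
\begin{itemize}
\item[2$'$)] $\psi\in W^{2,s}$ in a neighborhood of $0$.
\end{itemize}
Assume 1). By Proposition \ref{sum}, $\nabla\psi$ and $\nabla^2\psi$ lie in $L^s(X)$. By the Poincar\'e inequality, the means of $\psi$ on consecutive annuli differ by a bounded amount, and $\|\psi\|_{L^s(A_j)}\leq Cjr_j^2$. As a point is removable, 2$'$) holds.

Assume 2$'$). Near $0$, the Sobolev and Hardy inequalities give $|\nabla\psi|^2\in L^s$ and $|x|^{-1}|\nabla\psi|\in L^s$. So $Riem(g)\in L^s(X,g)$ by \eqref{riem}. By Trudinger's inequality $e^{-N\psi}$ is integrable, and
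$$
\infty=\Big(\int_X|x|^{-n}\Big)^2\leq\int_Xu^N\int_Xe^{-N\psi}.
$$
Hence the volume is infinite and 3) holds. Clearly 3) implies 1).

Finally, by \eqref{yam} the metric $G^{\frac4{n-2}}g_0$ satisfies 1) on a smaller punctured ball. So $\log(G/\Gamma)\in W^{2,s}$ near $0$, and 2$'$) is equivalent to 2).
\end{proof}

\section{Gauss-Bonnet-Chern formulas}
\begin{proof}[Proof of Theorem \ref{global}]
If $Ric(g)\in L^{n/2}$, then $M_0\setminus\Omega$ is finite by \cite[Theorem 1.4]{CL}. Conversely, suppose it consists of $m$ points. By Theorem \ref{main}, a punctured coordinate ball around each of them has infinite volume. By Theorem \ref{crit}, $Riem(g)\in L^{n/2}(\Omega,g)$.

Let $n$ be even. Since $|\mathcal E(g)|\leq C|Riem(g)|^{n/2}$, $\mathcal E(g)$ is integrable. Choose a smooth $\zeta:\R^n\to[0,1]$ with $\zeta=0$ on $B_{1/4}$ and $\zeta=1$ outside $B_{1/2}$, and set $\zeta_j(x)=\zeta(x/r_j)$. At each puncture let $\bar\psi_j$ be the mean of $\psi$ on $A_j$, and put
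$$
\tilde h_j=\zeta_jg_0+(1-\zeta_j)g_{euc},\qquad\tilde\psi_j=\bar\psi_j+\zeta_j(\psi-\bar\psi_j).
$$
Define $\tilde g_j=(\Gamma e^{\tilde\psi_j})^{\frac4{n-2}}\tilde h_j$ on each $B_{r_j}\setminus\{0\}$, and $\tilde g_j=g$ elsewhere. The metrics $\tilde h_j$ satisfy \eqref{hbound} uniformly, and $e_j(\tilde\psi_j)\leq Ce_j$ by the Poincar\'e inequality. By \eqref{riem} and Lemma \ref{small},
$$
\|Riem(\tilde g_j)\|_{L^{n/2}(A_j,\tilde g_j)}\leq C(r_j+e_j+e_j^2)\to0.
$$
On $B_{r_{j+1}}\setminus\{0\}$, the metric $\tilde g_j$ is isometric to the exterior of a Euclidean ball. Hence $\int_\Omega\mathcal E(\tilde g_j)dV_{\tilde g_j}\to\int_\Omega\mathcal E(g)dV_g$.

Cut each Euclidean end along a large cube and identify opposite faces. This does not change the integral of $\mathcal E(\tilde g_j)$, and it produces a smooth metric on the connected sum of $M_0$ with $m$ tori. By Chern's theorem, applied to the orientation cover if necessary, the integral equals the Euler characteristic of this manifold, which is $\chi(M_0)-2m$.
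\end{proof}

\section{Examples}
Examples \ref{cone} and \ref{shortcut} complete the proof of Corollary \ref{sharp}. After the first example we work with metrics $g=w^{\frac4{n-2}}g_{euc}$ on $\{|y|\geq1\}$, which inversion turns into conformally Euclidean metrics on $\overline B\setminus\{0\}$. We write $y=(y_1,y')$ and $\mathbf e=(1,0,\dots,0)$.

\begin{eg}\label{cone}
Let $g=|x|^{-2-2a}g_{euc}$ with $a>0$, $a\neq1$. In the variable $\rho=|x|^{-a}/a$ this is the cone $d\rho^2+a^2\rho^2g_{S^{n-1}}$. Its volume density is $a^{n-1}\neq1$, so both assertions in \eqref{concl} fail. We have $R=b\rho^{-2}$ with $b=(n-1)(n-2)(a^{-2}-1)$. Thus $R\in L^p$ for all $p>\frac n2$. The limit in \eqref{H1} equals $V_na^{n-1}|b|^{n/2}$, which tends to $0$ as $a\to1$.
\end{eg}

\begin{eg}
Let $0\leq\zeta\in C^\infty_c(B_1)$ be nonzero, and put $w=1+\sum_{k\geq2}\zeta(2^k(y-k\mathbf e))$. By scaling, $\int|R|^pdV_g=C_p\sum_k2^{-k(n-2p)}$ with $C_p>0$. So $R\in L^p$ exactly when $p<\frac n2$. Theorem \ref{main} applies to this metric, and Theorem \ref{LW} does not.
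\end{eg}

\begin{eg}\label{shortcut}
Let $n\geq4$. We shorten a line at small cost in scalar curvature; a related phenomenon appears in \cite{LNN}. Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$, the function $\zeta_\delta(y')=\eta(\log|y'|/\log\delta)$ equals $1$ for $|y'|\leq\delta^2$, vanishes for $|y'|\geq\delta$, and satisfies $|\Delta\zeta_\delta|\leq C|y'|^{-2}|\log\delta|^{-1}$. Hence
$$
\int_{\R^{n-1}}|\Delta\zeta_\delta|^{\frac{n-1}2}dy'\leq C|\log\delta|^{-\frac{n-3}2}\to0\quad\text{as }\delta\to0.
$$
Take $\xi\in C^\infty_c((0,1))$ with $0\leq\xi\leq1$ and $\xi=1$ on $[\frac14,\frac34]$, and put
$$
w=1-\frac12\sum_{k\geq2}\xi(y_1-k)\zeta_{\delta_k}(y').
$$
Choose $\delta_k\leq2^{-k}$ so small that $\Delta w\in L^{\frac{n-1}2}$. Since $\frac12\leq w\leq1$ and $w=1$ off a closed set of finite measure, $R\in L^p$ for all $0<p\leq\frac{n-1}2$.

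Along the axis, $d_g(\mathbf e,\rho\mathbf e)\leq(1-c)\rho+C$ with $c=\frac12(1-2^{-\frac2{n-2}})$. So $B^g_\rho(\mathbf e)$ contains $(B_{\rho-C}\cup B_{c\rho-C}(\rho\mathbf e))\setminus B_1$, and
$$
\liminf_{\rho\to\infty}\frac{\vol(B^g_\rho(\mathbf e),g)}{V_n\rho^n}\geq1+\frac{c^n}2.
$$
The functions $\rho^{-1}d_g(\rho\,\cdot,\rho\,\cdot)$ subconverge to a distance on $\R^n$ that is bi-Lipschitz to the Euclidean one and locally equal to it off the axis. Its $n$-dimensional Hausdorff measure is therefore Lebesgue measure. Its unit ball about $0$ contains $B_1\cup B_c(\mathbf e)$, which has measure greater than $V_n$. Thus no blow-down is isometric to $\R^n$.
\end{eg}

\begin{eg}
Let $n=3$. Take a smooth $\Phi>0$ with $\Phi(t)=|t|$ for $|t|\geq1$, and put
$$
\delta(y')=e^{-\sqrt{1+|y'|^2}},\qquad w=\delta\,\Phi(y_1/\delta).
$$
Where $|y_1|>\delta$, we have $w=|y_1|$ and $R=0$. Elsewhere $w$ is comparable to $\delta$ and $|\Delta w|\leq C/\delta$, so $|R|\leq C\delta^{-6}$. Hence
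$$
\int|R|^pdV_g\leq C\int_{\R^2}\delta^{7-6p}dy'<\infty\quad\text{for }0<p<\tfrac76.
$$
The part of the domain with $y_1=0$ has finite $g$-diameter, and therefore so does the part with $|y_1|\leq2$. The latter has infinite volume. So large geodesic balls have infinite volume, and \eqref{concl} fails. In particular, the threshold in dimension three is strictly larger than $\frac{n-1}2=1$.
\end{eg}

\end{document}
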